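\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\a{\alpha}\def\z{\zeta}\def\om{\omega}\def\lbd{\lambda}\def\eps{\varepsilon}
\def\rl{\mathbb{R}}\def\CC{\mathbb{C}}\def\esp{\mathbb{E}}\def\pb{\mathbb{P}}
\def\cS{\mathcal{S}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}
\def\X{\mathbf{X}}\def\K{\mathbf{K}}\def\U{\mathbf{U}}\def\V{\mathbf{V}}
\def\ii{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Free semigroups of classically infinitely divisible laws]{Free convolution semigroups of classically infinitely divisible laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a freely infinitely divisible law without semicircular component is classically infinitely divisible, with completely monotone jumps, as soon as its free L\'evy measure is $k(x)\,dx/|x|$ with $k$ a Stieltjes function on each half-line. This applies to all free sums of free stable variables with indices $\a\le 1$. The criterion is optimal: it describes the largest free convolution cone of laws with completely monotone jumps containing these stable laws. We also show that the positive free $\a$-stable law and the Kanter law belong to the Thorin class if and only if $\a\le 4/5$, which settles a conjecture of Hasebe, Simon and Wang.
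\end{abstract}

\maketitle

\section{Introduction}

This paper deals with probability measures on the line which are infinitely divisible both in the free and in the classical sense. Recall from \cite{BV} that $\mu$ is freely infinitely divisible (FID) when its Voiculescu transform has the form
\begin{equation}\label{LK}
\phi(\z)\;=\;\gamma\,+\,\int_\rl\frac{1+x\z}{\z-x}\,\tau(dx),\qquad \z\in\CC^+,
\end{equation}
with $\gamma\in\rl$ and $\tau$ a finite measure. The mass $\tau(\{0\})$ is the semicircular component of $\mu$, and $(1+x^{-2})\tau(dx)$ is its free L\'evy measure on $\rl\setminus\{0\}$. Free convolution $\boxplus$ adds Voiculescu transforms, and $\mu^{\boxplus s}$ has transform $s\phi$. The main examples are the free stable laws \cite{BP}. We write $\X_{\a,\rho}$ for the variable with transform $-e^{\ii\pi\a\rho}\z^{1-\a}$, and $\X_\a=\X_{\a,1}$ for the positive one when $\a<1$.

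There is no general reason for an FID law to be classically infinitely divisible (ID), and the semicircle and free Poisson laws are not. Laws with both properties include the Gaussian \cite{BBLS}, scale mixtures of Boolean stable laws \cite{AH}, and some hyperbolically completely monotone densities \cite{H}. These are all specified through their densities. Hasebe, Simon and Wang \cite{HSW} discovered that the free stable laws with $\a\le1$, which are specified through $\phi$, are ID as well. Their proof rests on an explicit Mellin transform, and in the two-sided case on a Cauchy factorization. Both are lost when two different indices are mixed. Our purpose is to find the property of the free L\'evy measure which is responsible for this phenomenon.

Let $\cS$ be the set of FID laws without semicircular component whose free L\'evy measure is
$$\frac{k(x)}{|x|}\,dx,\qquad\mbox{where $x\mapsto k(x)$ and $x\mapsto k(-x)$ are Stieltjes functions on $(0,\infty)$.}$$
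Here a Stieltjes function is one of the form $b+\int_{[0,\infty)}(x+c)^{-1}m(dc)$ with $b\ge0$ and $m$ a positive measure. Let $\cB$ be the set of ID laws with \emph{completely monotone jumps}: their classical L\'evy measure has a density $\ell$ such that $\ell(x)$ and $\ell(-x)$ are completely monotone on $(0,\infty)$. This is the two-sided version of Bondesson's class \cite{B}.

\begin{theorem}\label{Main}
One has $\cS\subset\cB$. In particular, every law in $\cS$ is {\em ID}.
\end{theorem}

The class $\cS$ is a \emph{free convolution cone}, meaning that it is stable under $\boxplus$ and under the powers $\mu\mapsto\mu^{\boxplus s}$, $s>0$. Hence every $\mu\in\cS$ generates a free L\'evy process all of whose marginals are classically ID. The free stable laws with $\a\le1$ correspond to $k(\pm x)=c_\pm x^{-\a}$. Thus any sum of freely independent free stable variables is ID when the indices are at most one, whatever the asymmetry parameters. Another example is $k(x)=(1+|x|)^{-1}$. No relation between the two half-lines is required.

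The proof consists in showing that a certain contour integral has no zero in a half-plane. On the boundary of this half-plane we use an exact form of the steepest descent method, which may be useful elsewhere: we construct a path along which the integrand, differential included, has constant argument and dominates its mirror image.

Our second result shows that the Stieltjes condition is forced by the problem. It is in the spirit of Ibragimov's characterization of strong unimodality \cite{I}.

\begin{theorem}\label{Max}
For an {\em FID} law $\mu$, the following are equivalent.

{\em (a)} $\mu\in\cS$.

{\em (b)} $\mu^{\boxplus s}\boxplus\sigma\boxplus\sigma'\in\cB$ for all $s>0$ and all free stable laws $\sigma,\sigma'$ with indices at most one.

\noindent Consequently, among the free convolution cones which contain the free stable laws of index at most one and are contained in $\cB$, there is a largest one, and it is $\cS$.
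\end{theorem}

We stress that this statement concerns the class $\cB$. We do not characterize the FID laws which are merely ID.

We finally consider the smaller Thorin class of (extended) generalized Gamma convolutions, or GGC, for which $x\ell(\pm x)$ are required to be completely monotone. Let $\K_\a$ be the Kanter variable, defined by the independent factorization $\X_\a\stackrel{d}{=}\U^{1-1/\a}\,\K_\a$ with $\U$ uniform on $(0,1)$. Its GGC property was first asked about in \cite{JS}. It is proved in \cite{HSW} that $\K_\a$ and $\X_{\a,\rho}$ are GGC for $\a\le3/4$, that $\K_\a$ is not GGC for $\a>4/5$, and that $\X_\a$ is not GGC for $\a$ in some unspecified neighbourhood of one. Conjecture 1 of that paper states that $4/5$ is the threshold for $\K_\a$. We confirm this, and find that $\X_\a$ has the same threshold.

\begin{theorem}\label{Thorin}
Let $\a\in(0,1)$.

{\em (a)} Each of the variables $\K_\a$ and $\X_\a$ is {\em GGC} if and only if $\a\le4/5$.

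{\em (b)} If $\a\le4/5$, then $\X_{\a,\rho}$ is {\em GGC} for all $\rho\in[0,1]$, and its density is bell-shaped for all $\rho\in(0,1)$.
\end{theorem}

Here bell-shaped means that the $n$-th derivative changes sign exactly $n$ times, for every $n$. Section 2 contains the proofs of the three theorems. In Section 3 we obtain a factorization of the one-sided laws in $\cS$, and we discuss the indices $\a>1$. References to \cite{HSW} follow the numbering of its arXiv version.

\section{Proofs of the main results}

\subsection{Preliminaries}

We write $\hat\mu(t)=\int e^{-\ii tx}\mu(dx)$ and $G(z)=\int(z-x)^{-1}\mu(dx)$. For $\mu$ FID we set $H(\z)=\z+\phi(\z)$. It is classical that $1/G$ maps $\CC^+$ conformally onto $\{\z\in\CC^+:\Im H(\z)>0\}$ with inverse $H$, and that $\mu$ depends continuously on $(\gamma,\tau)$ for the weak topology \cite{BV,BP}.

We will use the following criterion of Rogers \cite{R}, see Theorem 3.3 in \cite{K1}. \emph{A law $\mu$ is in $\cB$ if and only if $\hat\mu=e^{-\psi}$ on $(0,\infty)$, where $\psi(0+)=0$ and $\psi$ extends holomorphically to $\{\Re t>0\}$ with}
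\begin{equation}\label{Rog}
\Re\,(\psi(t)/t)\;\ge\;0.
\end{equation}
By Montel's theorem, $\cB$ is weakly closed. It is also invariant under affine maps.

\begin{lemma}\label{Fou}
If $\mu$ is {\em FID}, then for all $t,\eta>0$,
$$\hat\mu(t)\;=\;-\frac1{2\pi t}\int_{\rl+\ii\eta}e^{-\ii tH(\z)}\,\frac{d\z}{\z^2}.$$
\end{lemma}

\begin{proof}
Suppose first that $\tau$ has compact support. Then so has $\mu$, and $G(H(\z))=1/\z$ near infinity. Integrating by parts on a large circle and setting $z=H(\z)$, we get
$$\hat\mu(t)=\frac1{2\pi\ii}\oint e^{-\ii tz}G(z)\,dz=-\frac1{2\pi t}\oint e^{-\ii tz}G'(z)\,dz=\frac1{2\pi t}\oint e^{-\ii tH(\z)}\,\frac{d\z}{\z^2}.$$
The circle can be opened into the line $\rl+\ii\eta$, run from right to left. The general case follows by truncating $\tau$, since $|e^{-\ii tH}|\le e^{t\eta}$ on this line.
\end{proof}

For $\mu\in\cS$ we put $\om_\pm(x)=xk(\pm x)$, $x>0$, so that $\tau$ has density $\om_\pm(|x|)/(1+x^2)$ on $\rl_\pm$. The Stieltjes condition says that $\om_\pm$ are complete Bernstein functions. Equivalently, they are non-negative on $(0,\infty)$ and extend holomorphically to $\CC\setminus(-\infty,0]$ with $\Im\om_\pm\ge0$ on $\CC^+$, see Chapters 6 and 7 in \cite{SSV}.

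We call $\mu$ \emph{regular} if
\begin{equation}\label{Reg}
\phi(\z)=-a\,e^{\ii\pi/4}\z^{1/2}+\sum_jm_j\,\frac{\z}{\z+c_j}\Big(\log\frac\z{c_j}-\ii\pi\Big)-\sum_jn_j\,\frac{\z}{\z-d_j}\log\frac\z{d_j},
\end{equation}
where the sums are finite, $a,c_j,d_j>0$ and $m_j,n_j\ge0$. Computing $\Im\phi(\pm x)=-\pi\om_\pm(x)$, one sees that this is the Voiculescu transform of a law in $\cS$ with
$$\om_+(x)=\frac{a\sqrt x}{\pi\sqrt2}+\sum_j\frac{m_j\,x}{x+c_j},\qquad \om_-(x)=\frac{a\sqrt x}{\pi\sqrt2}+\sum_j\frac{n_j\,x}{x+d_j}.$$
The reflection $x\mapsto-x$ preserves regularity and exchanges $\om_+$ and $\om_-$.

Every law in $\cS$ is a weak limit of translates of regular laws. Indeed, since $\tau$ is finite, we have $\om_\pm(x)=\int_{[0,\infty)}x(x+c)^{-1}m_\pm(dc)$. It suffices to move the atom at zero to $\eps$, to discard the rest of $m_\pm$ outside $[\eps,1/\eps]$, to discretize, and to add a small multiple of $\sqrt x$. It is therefore enough to prove Theorem \ref{Main} for regular laws.

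Let $\mu$ be regular. Then $\phi$ is holomorphic on the sector $\Sigma=\{-\pi<\arg\z<2\pi\}$ of the Riemann surface of the logarithm. One has $\phi(\z)=O(|\z|^{1/2})$ and $\phi'(\z)=O(|\z|^{-1/2})$ on closed subsectors, and on the whole of $\Sigma$ for large $|\z|$. The identity $\phi(\z)-\overline{\phi(\bar\z)}=-2\pi\ii\,\om_+(\z)$ holds on the positive axis, hence for $|\arg\z|<\pi$. It gives the key inequality
\begin{equation}\label{Dom}
\Re\phi(\bar\z)\;<\;\Re\phi(\z),\qquad 0<\arg\z<\pi,
\end{equation}
where $\arg\bar\z=-\arg\z$.

Let $\cH$ be a contour from $\infty e^{-3\pi\ii/4}$ to $\infty e^{3\pi\ii/4}$ passing to the right of the origin. For $-\pi\le\arg\lbd\le0$, set
\begin{equation}\label{M}
M(\lbd)\;=\;\frac1{2\pi\ii}\int_\cH e^{\z+\lbd\phi(\z/\lbd)}\,\frac{d\z}{\z^2}\;=\;\frac1{2\pi\ii\lbd}\int_{\cH/\lbd}e^{\lbd H(\z)}\,\frac{d\z}{\z^2}.
\end{equation}
This function is holomorphic in the lower half-plane and continuous on its closure, with $M(\lbd)=1+O(|\lbd|^{1/2})$ at zero. We have $\Im\phi\le0$ for $\z$ large with $-\pi/4\le\arg\z\le5\pi/4$, so that Lemma \ref{Fou} and Cauchy's theorem give $\hat\mu(t)=M(-\ii t)$ for $t>0$. The function associated with the reflected law is $\overline{M(-\bar\lbd)}$.

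\subsection{Proof of Theorem \ref{Main}}

Throughout this paragraph, $\mu$ is regular.

\subsubsection{The boundary values} The following proposition is the heart of the paper.

\begin{proposition}\label{Bd}
For every $r>0$ one has $M(r)\neq0$. The continuous determination of $\arg M(r)$ which vanishes at $r=0$ is negative on $(0,\infty)$.
\end{proposition}

\begin{proof}
Fix $0<r_0<r_1$ and let $r\in[r_0,r_1]$. Put
$$E(\z)=\z^{-2}e^{\z+r\phi(\z/r)},\qquad P(\z)=\int_{\infty e^{\ii\pi}}^\z E(v)\,dv,\qquad Q=\frac PE.$$
These functions are holomorphic on $\Sigma$, and $Q'=1-QE'/E$. We use the determination $\arg E=\Im(\z+r\phi(\z/r))-2\arg\z$. With $w_\pm(x)=\pi r\om_\pm(x/r)$, we have
$$\arg E(x)=-w_+(x),\qquad \arg E(-x)=-2\pi-w_-(x),\qquad x>0.$$
Thus $(\arg E)'$ is positive on the negative axis and negative on the positive axis. On both axes, the equation for $Q$ gives
\begin{equation}\label{ImQ}
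\big(|E|\,\Im Q\big)'\;=\;-|E|\,(\Re Q)\,(\arg E)'.
\end{equation}

\emph{Step 1: the vector field $Q$.} In the closed upper half-plane, $E'/E=1+O(|\z|^{-1/2})$ at infinity, uniformly for $r\le r_1$. Writing
$$Q(\z)=-e^{3\pi\ii/4}\int_0^\infty\frac{E(\z+se^{3\pi\ii/4})}{E(\z)}\,ds,$$
we deduce that $Q\to1$ at infinity. Choose $R$, depending on $r_1$ but not on $r_0$, such that $|Q-1|<1/2$ for $|\z|\ge R$ in the closed upper half-plane. Integrating \eqref{ImQ} from $-\infty$ shows that $\Im Q<0$ on $(-\infty,-R]$.

Near the origin, $E(\z)\sim\z^{-2}$ and $Q(\z)\sim-\z$. On the positive axis, the right-hand side of \eqref{ImQ} is then equivalent to a negative multiple of $x^{-3/2}$, whence $|E|\Im Q\to+\infty$ as $x\downarrow0$. So there is $\eps\in(0,R)$ such that, for all $r\in[r_0,r_1]$,
$$\Im Q(\eps)>0\qquad\mbox{and}\qquad\Re(Q(\z)/\z)<0\quad\mbox{for $|\z|=\eps$, $\Im\z\ge0$.}$$
Set $D=\{\z\in\CC^+:|\z|>\eps\}$ and $L=\partial D\setminus[\eps,\infty)$.

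For $y>0$, let $\gamma_y$ be the solution of $\dot\z=Q(\z)$ with $\gamma_y(0)=-R+\ii y$. Then
\begin{equation}\label{Flow}
P(\gamma_y(s))\;=\;e^sP(-R+\ii y)\;\neq\;0.
\end{equation}
Hence $\gamma_y$ is a simple curve along which $Q\ne0$ and $\arg P$ is constant. This constant increases with $y$, because
\begin{equation}\label{Incr}
\frac{d}{dy}\arg P(-R+\ii y)\;=\;\Re\frac1{Q(-R+\ii y)}\;>\;0.
\end{equation}
For $s<0$, the curve stays in $\{\Re\z<-R\}$, and it cannot meet the negative axis since $\Im Q<0$ there. It comes from infinity, with $|\arg\dot\gamma_y|<\pi/6$. For $s>0$, it stays in $\{\Re\z>-R\}$ as long as it is in $D$.

\emph{Step 2: a trajectory tangent to the positive axis.} Say that $y$ is \emph{low} if $\gamma_y$ leaves $D$, and does so for the first time at a point of $L$. We make three observations.

(i) Being low is an open condition on $(r,y)$. It suffices to check that the exit is transversal. On the semicircle, this follows from the choice of $\eps$. At a point of tangency with the negative axis we would have
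$$\frac{d^2}{ds^2}\Im\gamma_y\;=\;Q\,\Im Q'\;=\;-Q^2(\arg E)'\;<\;0,$$
so that the curve would arrive from below, which is absurd.

(ii) All sufficiently small $y$ are low, uniformly in $r$, since $\Im Q(-R)<0$.

(iii) If $\gamma_y$ enters $\{\Re\z>R\}$ before leaving $D$, then it stays in this half-plane while in $D$, and $y$ is not low. By the bound on $Q$, this happens as soon as $\gamma_y$ reaches the height $3R$ at some time $s\ge0$.

Let $y_1=y_1(r)\in(0,3R]$ be the smallest $y$ which is not low, and let $\gamma=\gamma_{y_1}$. The situation in (iii) is open in $y$, so it does not occur for $\gamma$. By \eqref{Flow}, the curve cannot remain forever in a bounded part of $D$. It therefore leaves $D$ at some point $\xi\in[\eps,R]$, with $\Im Q(\xi)\le0$. In particular $\xi>\eps$. We stop $\gamma$ at $\xi$, and we claim that
\begin{equation}\label{Tan}
Q(\xi)\;\in\;(-\infty,0).
\end{equation}
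If $\Im Q(\xi)<0$, the crossing is transversal and no $y$ near $y_1$ is low, a contradiction. So $Q(\xi)$ is real and non-zero. The flow is defined in a full neighbourhood of $\xi$. For small $\eta>0$, the point $\xi-\ii\eta$ thus lies on a trajectory $\gamma_{y(\eta)}$ close to $\gamma$, with $y(\eta)\to y_1$ as $\eta\to0$. This trajectory enters the lower half-plane without having met $L$. Hence $y(\eta)$ is not low, and this remains true when $r$ is slightly changed. In particular $y(\eta)\ge y_1$. On the other hand,
$$\frac d{d\eta}\arg P(\xi-\ii\eta)\Big|_{\eta=0}\;=\;-\frac1{Q(\xi)},$$
and a comparison with \eqref{Incr} proves \eqref{Tan}.

The stability of $y(\eta)$ just noted shows that $y_1(r)$ is upper semicontinuous. It is lower semicontinuous by (i) and (ii). Therefore the constant value of $\arg P$ on $\gamma$,
$$\theta(r)\;=\;\arg E(-R+\ii y_1)+\arg Q(-R+\ii y_1)\qquad(\mbox{with $|\arg Q|<\pi/6$}),$$
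is a continuous function of $r$.

To compute it, consider the clockwise Jordan curve made of the segment from $-R$ to $-R+\ii y_1$, the arc of $\gamma$ from there to $\xi$, and the segment from $\xi$ back to $-R$. By \eqref{Tan} it has no corner at $\xi$. Its tangent turns by $-2\pi$ in total, by Hopf's Umlaufsatz. It follows that the continuous determination of $\arg Q=\arg\dot\gamma$ along $\gamma$ ends at the value $-\pi$. Since $\arg P=\arg E+\arg Q$ is constant along $\gamma$, we obtain
\begin{equation}\label{Theta}
\theta(r)\;=\;-\pi-w_+(\xi).
\end{equation}

\emph{Step 3: domination.} From now on $\gamma$ denotes the whole trajectory, from infinity to $\xi$. We deform $\cH$ into the mirror image $\bar\gamma$, followed by $\gamma$ run backwards. This gives
$$2\pi\ii\,M(r)\;=\;\int_{\bar\gamma}E\,d\z\;-\;\int_\gamma E\,d\z.$$
Along $\gamma$ we have $E\,d\z=P\,ds$, which has constant argument $\theta(r)$. By \eqref{Dom},
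$$\Big|\int_{\bar\gamma}E\,d\z\Big|\;<\;\int_\gamma|E|\,|d\z|\;=\;e^{-\ii\theta(r)}\int_\gamma E\,d\z.$$
Consequently $M(r)e^{-\ii(\theta(r)+\pi/2)}$ has positive real part. So $M$ does not vanish on $[r_0,r_1]$, and it has there a continuous argument satisfying
\begin{equation}\label{Arg}
\theta(r)\;<\;\arg M(r)\;<\;\theta(r)+\pi\;=\;-w_+(\xi)\;<\;0.
\end{equation}
As $r_0\to0$, we have $M(r_0)\to1$, and $w_+(\xi)\le\pi r_0\,\om_+(R/r_0)\to0$ at $r=r_0$. For small $r_0$, the determination \eqref{Arg} is hence the one which vanishes at the origin. Since $r_1$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
(a) The trajectories of $Q$ are geodesics of the flat metric $|E|\,|d\z|$. The monotonicity of $\om_-$ makes the negative axis convex for this metric, which is the content of (i). The Pick property of $\om_+$ is the inequality \eqref{Dom}.

(b) In the one-sided stable case the negative axis is itself such a geodesic. Domination along it is how the positivity of an imaginary part is obtained in the proof of Proposition 1 in \cite{HSW}, which was our starting point. Step 3 is also reminiscent of the argument of Clunie and Sheil-Small \cite{CS} for the univalence of a harmonic map $h+\bar g$ with $h$ convex and $|g'|<|h'|$.
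\end{remark}

\subsubsection{The behaviour at infinity} Let $\phi^0(\z)=-e^{\ii\pi/4}\z^{1/2}$. The functions $(1-s)\phi^0+s\phi$, $s\in[0,1]$, are all of the form \eqref{Reg}. We denote by $M_s$ the corresponding integrals \eqref{M}.

\begin{proposition}\label{Inf}
There exist $z_s\in\CC$ and $C_s\neq0$ such that $M_s(\lbd)\sim C_s\lbd^{-3/2}e^{\lbd z_s}$ as $\lbd\to\infty$ in the closed lower half-plane, uniformly for $s\in[0,1]$.
\end{proposition}

\begin{proof}
We fix $s$ and drop it from the notation. The function $\z H'(\z)$ has negative imaginary part on $\rl\setminus\{0\}$ and on small semicircles around the origin, and it is equivalent to $\z$ at infinity. By the argument principle, $H'$ has exactly one zero $\z_*$ in $\CC^+$, and this zero is simple. Set $z_*=H(\z_*)$. Since $H$ is injective on $\{\Im H>0\}$, we have $\Im z_*<0$. Hence $\Im H=\Im z_*$ at exactly two real points $x_-<0<x_+$, and $H'(x_\pm)\ne0$.

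Four arcs of the level set $\{\Im H=\Im z_*\}$ start from $\z_*$, and $\Re H$ is strictly monotone along each of them. They are disjoint. Each one either ends at $x_+$ or $x_-$, or goes to infinity with $\z\sim H(\z)\to\pm\infty$. Since $H$ is injective near $x_\pm$ and near infinity in $\CC^+$, each of these four ends is reached by at most one arc, hence by exactly one. Their cyclic order is $x_+,+\infty,-\infty,x_-$, and the sense of variation of $\Re H$ alternates around $\z_*$. So $\Re H$ decreases along the arcs going to $x_+$ and to $-\infty$.

These two arcs and their mirror images form a contour $\cC_0$ in $\Sigma$, from $\infty e^{-\ii\pi}$ to $\infty e^{\ii\pi}$. By \eqref{Dom}, we have $\Re H<\Re z_*$ on $\cC_0\setminus\{\z_*\}$. Applying this to the reflected law, we get a contour $\cC_\pi$ from $\infty e^{\ii0}$ to $\infty e^{2\pi\ii}$, through $\z_*$ and $x_-$, on which $\Re H>\Re z_*$ except at $\z_*$.

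Consider now the two lifts by $H$ of the half-line $z_*-\ii\rl_+$ which start from $\z_*$. One of them starts between the arcs going to $x_+$ and to $+\infty$. It thus enters the region of $\CC\setminus(-\infty,0]$ bounded by $\cC_0$ and containing $(x_+,\infty)$. It cannot meet $\cC_0$ again, since $\Re H=\Re z_*$ along it. The map $H$ is holomorphic and proper on the closure of this region, so the lift can be continued indefinitely, choosing any branch at a critical point. Since $H(\z)\sim\z$, it ends at $\infty e^{-\ii\pi/2}$. Symmetrically, the other lift is confined by $\cC_\pi$ and ends at $\infty e^{3\pi\ii/2}$. Let $\cC_{\pi/2}$ be the union of the two lifts.

Write $\lbd=|\lbd|e^{-\ii\delta}$. In the second integral of \eqref{M}, we may use the contour $\cC_0$ if $\delta=0$, the contour $\cC_\pi$ if $\delta=\pi$, and $\cC_{\pi/2}$ if $0<\delta<\pi$. In each case $\Re(e^{-\ii\delta}H)$ attains its maximum on the contour only at $\z_*$, this maximum is non-degenerate, and $\Re(e^{-\ii\delta}H)$ is at most a negative multiple of $|\z|$ at infinity. These properties persist under small changes of $(s,\delta)$, after moving the contour slightly near the saddle point. The saddle point method \cite[Chapter 4]{O} therefore gives
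$$M(\lbd)\;\sim\;\frac{\pm\,e^{\lbd z_*}}{\z_*^2\sqrt{2\pi\lbd^3H''(\z_*)}},$$
locally uniformly in $(s,\delta)\in[0,1]\times[0,\pi]$. We conclude by compactness.
\end{proof}

\subsubsection{End of the proof} By Proposition \ref{Bd}, applied to each law of the family and to its reflection, no $M_s$ vanishes on $\rl$. By Proposition \ref{Inf}, no $M_s$ vanishes outside some fixed half-disc. The number of zeros of $M_s$ in the lower half-plane is hence independent of $s$.

For $s=0$, the law is that of $\X_{1/2,1/2}$, which is the product of $\X_{1/2}$ and an independent standard Cauchy variable \cite{HK}. So $M_0(-\ii t)=\esp[e^{-t\X_{1/2}}]$. This has no zero in $\{\Re t\ge0\}$, because $\X_{1/2}$ is positive and ID \cite[Theorem 1]{HSW}. Therefore $M=M_1$ has no zero in the closed lower half-plane.

Take the logarithm of $M$ which vanishes at zero, and consider the harmonic function
$$h(\lbd)\;=\;-\Im\frac{\log M(\lbd)}{\lbd}.$$
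By Proposition \ref{Bd}, it is positive on the positive axis, and also on the negative axis by reflection. It is bounded at infinity by Proposition \ref{Inf}, and it is $O(|\lbd|^{-1/2})$ at zero. The Phragm\'en--Lindel\"of principle gives $h\ge0$. This is \eqref{Rog} for $\psi(t)=-\log M(-\ii t)$, so that $\mu\in\cB$.\qed

\subsection{Proof of Theorem \ref{Max}}

The implication (a)$\Rightarrow$(b) follows from Theorem \ref{Main}, and the last assertion follows from the equivalence. Assume (b), and let $\phi$ be the Voiculescu transform of $\mu$. Note that (b) is preserved when $\mu$ is dilated or reflected. The idea is to perturb a law having two saddle points which are exactly in balance.

\subsubsection{A family of test laws} Fix $\vartheta\in(0,\pi)$ and put $\kappa=\cos(\vartheta/2)$. The functions $\log\z-\ii\pi$ and $-4\kappa\sqrt\z$ are the Voiculescu transforms of free stable laws with indices $1$ and $1/2$. Hence, for every $s\ge0$,
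$$H_s(\z)\;=\;\z+\log\z-\ii\pi-4\kappa\sqrt\z+s\phi(\z)$$
is the function $H$ of some law $\mu_s\in\cB$. Let $\psi_s$ be its exponent and $G_s$ its Cauchy transform. We have
$$H_0'(\z)=\frac{(\sqrt\z-e^{\ii\vartheta/2})(\sqrt\z-e^{-\ii\vartheta/2})}{\z}.$$
Setting $z_0=H_0(e^{\ii\vartheta})$, we find on the unit circle
\begin{equation}\label{Circ}
\Re H_0(e^{\ii\theta})=\Re z_0+2\big(\cos\tfrac\theta2-\kappa\big)^2,\qquad\frac d{d\theta}\Im H_0(e^{\ii\theta})=2\cos\tfrac\theta2\,\big(\cos\tfrac\theta2-\kappa\big).
\end{equation}
For small $s$, the function $H_s$ has a simple critical point near $e^{\ii\vartheta}$, with critical value
$$z_s\;=\;z_0+s\phi(e^{\ii\vartheta})+O(s^2).$$

\begin{lemma}\label{Cont}
For small $s\ge0$, the function $G_s$ continues holomorphically to the half-plane $\Pi_s=\{\Re z>\Re z_s\}$. As $s\to0$, one has $G_s\to G_0$ locally uniformly on $\Pi_0$.
\end{lemma}

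\begin{proof}
Consider the contour made of $(-\infty,-1]$, the upper unit semicircle, and $[1,\infty)$. On it, $\Im H_0$ has a unique and non-degenerate maximum at $e^{\ii\vartheta}$, and on the two half-lines it does not exceed its values at $\pm1$. This remains true, up to an arbitrarily small error, if we raise the half-lines slightly into $\CC^+$. There $\Im H_s\le\Im H_0$. Lemma \ref{Fou} and the saddle point method now give
$$\hat\mu_s(t)\;\sim\;C_s\,t^{-3/2}e^{-\ii tz_s},\qquad t\to+\infty,$$
uniformly for small $s$, with $C_s\neq0$ continuous in $s$. Since $\psi_s(t)$ is continuous in $(s,t)$, it follows that $\psi_s(t)/t\to\ii z_s$ uniformly in $s$.

By \eqref{Rog}, the functions $t\mapsto\psi_s(Tt)/(Tt)$, $T>0$, form a normal family in the right half-plane. By Vitali's theorem, the above convergence therefore holds uniformly in $s$ and in every sector $|\arg t|\le\beta<\pi/2$. By \eqref{Rog} and Harnack's inequality, $\psi_s$ is uniformly bounded on bounded parts of such a sector, and there $\psi_s\to\psi_0$ pointwise. In the formula
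$$G_s(z)\;=\;-\ii\int_0^\infty e^{\ii tz-\psi_s(t)}\,dt,$$
we can thus rotate the ray of integration to $\arg t=\beta$. This continues $G_s$ to $\{\Im(e^{\ii\beta}(z-z_s))>0\}$. Letting $\beta\uparrow\pi/2$ gives the first claim, and dominated convergence gives the second.
\end{proof}

\subsubsection{Analytic continuation of $\phi$} The function $\Re H_0$ increases on $[1,\infty)$, and $H_0(\z)\sim\z$ at infinity. We can hence join a large point of argument $\pi/4$, at which $\Im H_0>0$, to a point of the unit circle close to $1$, by a simple path in $\CC^+$ on which $\Re H_0>\Re z_0$. We prolong this path clockwise along the unit circle up to $e^{-\ii\vartheta}$, and call the result $\Gamma$. By \eqref{Circ}, $H_0$ maps $\Gamma\setminus\{e^{-\ii\vartheta}\}$ into $\Pi_0$.

Let $\Gamma'$ be a compact initial part of $\Gamma\setminus\{e^{-\ii\vartheta}\}$. The identity $G_0(H_0(\z))=1/\z$ holds near its starting point, hence along $\Gamma'$. By Lemma \ref{Cont}, the function $g_s=1/(G_s\circ H_0)$ converges to the identity uniformly on a neighbourhood of $\Gamma'$. For small $s>0$, it has therefore a holomorphic inverse on a smaller neighbourhood. Near the starting point we have $H_s\circ g_s=H_0$, that is
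$$\phi\;=\;s^{-1}\big(H_0\circ g_s^{-1}-H_0\big).$$
This formula continues $\phi$ along $\Gamma'$.

Since $\vartheta<\pi$ is arbitrary and (b) is invariant under dilations, $\phi$ can be continued clockwise along every circle centred at the origin, up to any argument larger than $-\pi$. By the monodromy theorem, $\phi$ extends holomorphically to $\{|\arg\z|<\pi\}$.

\subsubsection{The Pick property} Suppose that $\Re\phi(e^{-\ii\vartheta})>\Re\phi(e^{\ii\vartheta})$ for some $\vartheta$. For small $s>0$, the function $H_s$ has a critical point $\z_s$ near $e^{-\ii\vartheta}$. By \eqref{Circ},
$$\Re H_s(\z_s)\;=\;\Re z_0+s\Re\phi(e^{-\ii\vartheta})+O(s^2)\;>\;\Re z_s.$$
Translate $\Gamma$ so that it ends at $\z_s$. Then $H_s$ maps the whole path into $\Pi_s$. Away from the endpoint, this follows by continuity. Near the endpoint, it holds because $\Re H_s$ has there a vanishing first derivative and, by \eqref{Circ}, a positive second derivative along the path. The identity $G_s(H_s(\z))=1/\z$ hence persists in a neighbourhood of $\z_s$. Differentiating it at $\z_s$ gives $0=-\z_s^{-2}$, a contradiction.

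By dilation, we conclude that $\Re\phi(\bar\z)\le\Re\phi(\z)$ for all $\z\in\CC^+$. The function
$$\om_+(\z)\;=\;\frac{\ii}{2\pi}\Big(\phi(\z)-\overline{\phi(\bar\z)}\Big)$$
is thus holomorphic in $\CC\setminus(-\infty,0]$, has non-negative imaginary part in $\CC^+$, and equals $-\Im\phi/\pi\ge0$ on $(0,\infty)$. It is a complete Bernstein function. By Stieltjes inversion, $\tau$ has density $\om_+(x)/(1+x^2)$ on $(0,\infty)$. The negative half-line is treated by reflection.

It remains to see that $\tau(\{0\})=0$. Letting the scales of $\sigma$ and $\sigma'$ tend to zero in (b) shows that $\mu^{\boxplus s}$ is ID. Its dilation by $s^{-1/2}$ has Voiculescu transform $\sqrt s\,\phi(\sqrt s\,\z)$, which tends to $\tau(\{0\})/\z$ as $s\to0$. If $\tau(\{0\})>0$, the limit law is a semicircle law and is ID. This is impossible, since its support is compact.\qed

\subsection{Proof of Theorem \ref{Thorin}}

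Set $p=1/(1-\a)$ and $c=2\pi/p$. We use the following facts from \cite{HSW}, see Lemma 1 and the proof of Theorem 2 there. The Laplace transforms of $\K_\a$ and $\X_\a$, continued to the point $re^{-\ii\pi}$, are equal to $F_1(r^\a)$ and $F_2(r^\a)$ respectively, where
$$F_j(z)\;=\;\sum_{k\ge0}\frac{z^k\,e^{\ii\pi k/p}}{k!\,\Gamma(j-k/p)}.$$
The variable $\K_\a$ is GGC if and only if $\arg F_1$ is non-decreasing on $(0,\infty)$, and this holds for $p\le4$. If $\K_\a$ is GGC, then so are all the $\X_{\a,\rho}$. In that case the two-sided densities are bell-shaped, by a theorem of Kwa\'snicki \cite{K2} applied as in Theorem 4 (b) of \cite{HSW}.

It is therefore enough to prove that $\arg F_1$ increases for $p\in[4,5]$, and that $\X_\a$ is not GGC for $p>5$. Write $cF_1=A+\ii B$ on $(0,\infty)$. The reflection formula for the Gamma function gives
\begin{equation}\label{AB}
A(z)+\ii B(z)\;=\;c+\ii\int_0^\infty\big(e^{zu}-e^{zue^{\ii c}}\big)\,e^{-u^p}\,\frac{du}u.
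\end{equation}
The Taylor coefficients of $B$ are non-negative and $B(0)=0$. So $B>0$, and $B(z)/z$ increases. We will also use the scaling
$$u_0=(z/p)^{1/(p-1)},\qquad n=zu_0,\qquad\Phi(v)=n\,(v-v^p/p).$$
It turns the two terms in \eqref{AB} into integrals of $e^{\Phi(v)}dv/v$ along the rays $\arg v=0$ and $\arg v=c$.

\subsubsection{The case $p\in[4,5]$} We show that $A>0$ and that $A/B$ decreases, which is sufficient.

\emph{Suppose first $z\ge5$,} so that $n\ge5$. We deform the ray $\arg v=c$ into the following path: a vanishing arc around the origin, the segment from $0$ to $-1$, and a path $\cL$. The latter follows the unit circle from $-1$ to $\ii$, and then the half-line $\ii+e^{\ii c}\rl_+$. The small arc changes the constant $c$ in \eqref{AB} into $\pi$. We obtain
\begin{equation}\label{IT}
u_0^{-1}(A'+\ii B')-\tfrac12(A+\ii B)\;=\;-\tfrac\pi2+\ii I-\ii T,
\end{equation}
where
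\begin{align*}
I&=\int_0^\infty\Big[e^{\Phi(v)}\Big(1-\frac1{2v}\Big)+e^{-nv}\Big(1+\frac1{2v}\Big)\mathbf 1_{\{v<1\}}\Big]dv\;\in\;\rl,\\
T&=\int_0^{-1}\big(e^{\Phi(v)}-e^{nv}\big)\Big(1-\frac1{2v}\Big)dv+\int_\cL e^{\Phi(v)}\Big(1-\frac1{2v}\Big)dv.
\end{align*}
We estimate the three pieces of the path.

On the segment, $|e^{\Phi(-s)}-e^{-ns}|\le\frac n4s^4e^{-3ns/4}$. Hence
$$\int_0^1\big|e^{\Phi(-s)}-e^{-ns}\big|\,\frac{ds}s\;\le\;\frac{128}{27n^3}\;<\;0.04.$$

On the arc $v=\ii e^{\ii\theta}$, $0\le\theta\le\pi/2$, we have $\Re\Phi=-n\big(\sin\theta+p^{-1}\cos(p\pi/2+p\theta)\big)$. The bracket is at least $\sin\theta-1/4$. It is also non-negative: for $p\theta\le\pi/2$ the cosine is at least $-\sin p\theta\ge-p\sin\theta$, and otherwise $p\sin\theta\ge1$. Using $\sin\theta\ge0.826\,\theta$ on $[0,\pi/3]$, we get
$$\int_0^{\pi/2}e^{\Re\Phi}\,d\theta\;\le\;\int_0^{\pi/2}e^{-5(\sin\theta-1/4)_+}d\theta\;\le\;\frac{1/4+1/5}{0.826}+\frac\pi6e^{-3}\;<\;0.58.$$

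On the half-line, write $v=e^{\ii c}(s+e^{\ii\beta})$ with $\beta=\pi/2-c\in[0,\pi/10]$. Then
$$n^{-1}\Re\Phi\;=\;s\sin\beta-p^{-1}\Re(s+e^{\ii\beta})^p.$$
Since $p\beta\le\pi/2$, this function and its derivative are non-positive at $s=0$. Its second derivative is at most $-3\cos(3\pi/10)$. So $\Re\Phi\le-4.4\,s^2$, and $\int_0^\infty e^{\Re\Phi}ds<0.43$.

The factor $|1-1/(2v)|$ is at most $3/(2|v|)$ on the first two pieces, and at most $\sqrt5/2$ on the third. Therefore
$$|T|\;<\;1.5\,(0.04+0.58)+1.12\times0.43\;<\;\pi/2.$$
The same deformation gives $|A-\pi|<0.04+0.58+0.43$, so that $A>0$.

We turn to $I$. On $(0,1/2)$, the integrand is at least
$$2\cosh nv-\frac{\sinh nv}v\;\ge\;-(1-2v)\frac{\sinh nv}{v}\;\ge\;-2(1-2v)\sinh(n/2).$$
It is positive on $(1/2,\infty)$, and $\Phi\ge0.68\,n$ on $[4/5,6/5]$. Hence
$$I\;\ge\;0.19\,e^{0.68n}-0.25\,e^{n/2}\;>\;\pi/2.$$
Taking real and imaginary parts in \eqref{IT}, we find $A'/A<u_0/2<B'/B$, as required.

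\emph{Suppose now $z\le5$.} Let $\kappa=\cot c\in[0,1/3]$, and set
$$h(x)=e^{\kappa x}\sin x,\qquad S(x)=\int_0^xh(t)\,\frac{dt}t,\qquad d=h-S.$$
Let $\V$ be a random variable with $\pb[\V>u]=e^{-u^p}$. By \eqref{AB}, we have $A(z)=c+\esp[S(z\V\sin c)]$, whence
$$A(z)-zA'(z)\;=\;c-\esp[d(z\V\sin c)].$$
On $(0,\pi)$, we have $d'(x)=h(x)(\kappa+\cot x-1/x)\le h(x)(1-x)/3$. So $d\le e^{1/3}/18<0.08$ there. On $[\pi,2\pi]$, we have $d\le-S(2\pi)\le0$. Indeed, since $e^{\kappa\pi}\le3$,
$$S(2\pi)\;\ge\;\int_0^\pi\frac{e^{\kappa t}}{t(t+\pi)}\,(\pi-2t)\sin t\,dt\;\ge\;0,$$
because the fraction decreases on $(0,\pi)$. Finally, $d'(x)\le1.06\,e^{x/3}$ for $x\ge2\pi$. Thus
$$\esp[d(z\V\sin c)]\;\le\;0.08+1.06\int_{2\pi}^\infty e^{x/3-(x/5)^4}dx\;\le\;0.08+\frac{1.06}{1.25}\;<\;c.$$
Here we used that the exponent is concave, is negative at $2\pi$, and has slope less than $-1.25$ at this point. It follows that $A(z)/z$ decreases on $(0,5]$. It is positive there since $A(5)>0$. As $B(z)/z$ increases, $A/B$ decreases on $(0,5]$.

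\subsubsection{The case $p>5$} Now $\beta=2\pi/(p-1)$ lies in $(0,\pi/2)$, and we can rotate the ray $\arg v=c$ to $\arg v=\beta$. This gives
$$A\;=\;\beta+\int_0^\infty\Im\exp\big(ne^{\ii\beta}(s-s^p/p)\big)\,\frac{ds}s\;=\;\Im\big[Cn^{-1/2}e^{bn}(1+o(1))\big],\qquad n\to\infty,$$
by Laplace's method, with $C\ne0$ and $b=(1-1/p)e^{\ii\beta}$. Both $\Re b$ and $\Im b$ are positive.

Write $cF_2=A_2+\ii B_2$. The series show that $F_2-zF_2'/p=F_1$, that is
$$\frac d{dn}\big(n^{1-p}(A_2+\ii B_2)\big)\;=\;-(p-1)\,n^{-p}(A+\ii B).$$
Since $B>0$, the function $B_2$ vanishes at most once. Integrating the real part gives $A_2=\Im[C'n^{-3/2}e^{bn}(1+o(1))]$ with $C'\neq0$, so that $A_2$ changes sign infinitely often. Hence $\arg F_2$ is not monotone near infinity. On the other hand, if $\Lambda$ is the Laplace transform of a positive GGC, then $-\Lambda'/\Lambda$ is a Stieltjes function \cite{B}. This forces $\arg\Lambda(re^{-\ii\pi})$ to be non-decreasing in $r$. So $\X_\a$ is not GGC.\qed

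\section{Further results}

\subsection{The one-sided case} The infinite divisibility of $\X_\a$ was obtained in \cite{HSW} by showing that it is a translated scale mixture of the $\Gamma(2)$ law. The following stronger property holds for all one-sided laws in $\cS$. It implies the former, since a product of two Stieltjes functions is a generalized Stieltjes function of order two \cite[Theorem 7]{KP}.

\begin{proposition}
Suppose that $\mu\in\cS$ and $\om_-=0$. Up to translation, $\mu$ is the law of the sum of two independent copies of a mixture of exponential variables.
\end{proposition}

\begin{proof}
For a law in $\cB$, write $\ell(x)=\int_0^\infty e^{-rx}m(dr)$ for $x>0$. The measure $m$ is recovered from $\psi(t)/t$ by Stieltjes inversion \cite{K1}. It thus depends continuously on the law, for the vague topology on $(0,\infty)$. For a regular law, $m$ has density $-\pi^{-1}\arg M(r)$. By \eqref{Arg} and \eqref{Incr},
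$$\arg M(r)\;>\;\theta(r)\;>\;-2\pi-w_-(R)+\arg Q(-R).$$
Take all $n_j=0$ in \eqref{Reg} and let $a\to0$. The radius $R$ can be kept fixed. In the limit $E$ is positive on the negative axis, so that $w_-(R)$ and $\arg Q(-R)$ tend to zero, locally uniformly in $r$. We obtain $m(dr)\le2\,dr$ when $\om_+$ is a finite sum, and then in general by approximation.

Since $H$ is real with $H'\to1$ near $-\infty$, the support of $\mu$ is bounded from below. So $\mu$ is a translate of the law of a subordinator, and its classical convolution square root has L\'evy density $\int_0^\infty e^{-rx}\varphi(r)\,dr$ with $0\le\varphi\le1$. This characterizes the mixtures of exponential laws, by Theorem 51.12 in \cite{Sato}.
\end{proof}

\subsection{Indices larger than one} The restriction on the index in Theorem \ref{Max} cannot be relaxed, for an elementary reason.

\begin{proposition}
A free stable law belongs to $\cB$ if and only if its index is at most one.
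\end{proposition}

\begin{proof}
Let $\a>1$. Up to an affine map, the law is that of $\X_{\a,\rho}$ for some $\rho\in(0,1)$. By Lemma 1 in \cite{HSW}, its characteristic function equals $W(-t^\a e^{\ii\pi\a(1/2-\rho)})$ for $t>0$, where
$$W(z)=\sum_{k\ge0}\frac{z^k}{k!\,\Gamma(2+(\a-1)k)}.$$
The function $W$ has negative zeros, as shown in the proof of Theorem 1 (b) in \cite{HSW}. The characteristic function therefore vanishes on the ray $\arg t=\pi(\rho-1/2)$. This ray lies in the right half-plane, which contradicts Rogers' criterion.
\end{proof}

\begin{remark}
Kwa\'snicki and Simon \cite{KS} have characterized bell-shaped densities on the line, and their result shows that these belong to $\cB$. So no free stable density of index $\a>1$ is bell-shaped. In the other direction, the free $1$-stable laws computed in \cite{HSW} show that $\cB$ cannot be replaced by the Thorin class in Theorem \ref{Main}. We do not know whether every law in $\cS$ is classically self-decomposable.
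\end{remark}

\end{document}
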